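# A short self-contained proof of the Freire–Vargas theorem on equilibrium states and zero temperature limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a summable potential with summable variations on a transitive countable Markov shift. Freire and Vargas proved that $tf$ has a unique equilibrium state for every $t>1$, and that these states accumulate as $t\to\infty$. For Markov potentials they also identified the limiting entropy. We prove all of this, including uniqueness, from textbook ergodic theory. Existence and the zero temperature statements follow from one formula for the free energy. Uniqueness follows by counting words.

## 1. Statement and background

Let $\Sigma\subset\mathcal A^{\mathbb N_0}$ be the Markov shift given by an irreducible $0$–$1$ matrix on a countable alphabet $\mathcal A$, with shift map $\sigma$. All words are understood to be admissible. Write $L_n$ for the set of words of length $n$ and $[w]$ for the cylinder of $w$. For $A\subset L_n$ put $[A]=\bigcup_{w\in A}[w]$.

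For $f:\Sigma\to\mathbb R$, let $S_nf=\sum_{j<n}f\circ\sigma^j$, and let $V_n(f)$ be the supremum of the oscillations of $f$ on cylinders of length $n$. We assume that $f$ is continuous and that

$$\sum_{a\in\mathcal A}\exp\big(\sup_{[a]}f\big)<\infty,\qquad \sup_{n\ge1} V_n(S_nf)<\infty. \tag{H}$$

The first condition says that $f$ is *summable*. The second is Bowen's condition. Both continuity and Bowen's condition follow from the hypothesis $\sum_{n\ge1}V_n(f)<\infty$ of [FV], because $V_n(S_nf)\le V_1(f)+\dots+V_n(f)$.

A summable $f$ is bounded above. Let $\mathcal M$ be the set of invariant Borel probability measures $\mu$ with $\mu(f):=\int f\,d\mu>-\infty$. It carries the metrizable topology of weak convergence. It is nonempty, since it contains the periodic orbit measures. For $\varphi=tf+\text{const}$ with $t\ge1$, put

$$F_\varphi(\mu)=h(\mu)+\mu(\varphi),\qquad P(\varphi)=\sup_{\mu\in\mathcal M}F_\varphi(\mu).$$

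An *equilibrium state* of $\varphi$ is a measure attaining this supremum. A measure is *maximizing* if it attains $\beta=\sup_{\mu\in\mathcal M}\mu(f)$.

**Theorem.** *Let $f$ be continuous and satisfy* (H).

1. *For every $t>1$, the potential $tf$ has exactly one equilibrium state $\mu_t$.*
2. *Every sequence $t_k\to\infty$ has a subsequence along which $\mu_{t_k}$ converges in $\mathcal M$.*
3. *Every accumulation point $\mu_\infty$ of $\mu_t$ as $t\to\infty$ is maximizing, and*
$$h(\mu_\infty)=\lim_{t\to\infty}h(\mu_t)=\max\{h(\nu):\nu\text{ is maximizing}\}.$$

Parts 1 and 2 contain Theorem 1 of [FV]. Part 3 contains Theorem 2 of [FV], without its assumption that $f$ is a Markov potential. The equality of $P(tf)$ with the Gurevich pressure, which [FV] quotes, is obtained as a by-product in Section 5.

### Previous work

For finitely primitive shifts, where Gibbs measures exist [MU, S2], the zero temperature statements are due to Jenkinson, Mauldin and Urbański [JMU] and to Morris [M].

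Freire and Vargas [FV] treat all transitive shifts. They exhaust $\Sigma$ by compact subshifts and use Gibbs estimates to pass to the limit in measure, energy and entropy. They also import three substantial results:

- the variational principle, with approximation of the pressure by compact subshifts [S1];
- the Buzzi–Sarig uniqueness theorem [BS], which rests on transfer operator theory;
- the Bissacot–Freire theorem that maximizing measures live on a finite alphabet [BF].

Velozo [V] proves existence and zero temperature results for a wider class of potentials. He uses a semicontinuity theorem obtained through pressure at infinity and an auxiliary Markov shift, and quotes uniqueness from [BS]. Climenhaga, Thompson and Wang [CTW] develop a general theory for non-compact systems with specification. Freire and Gonschorowski [FG] obtain maximizing measures by a direct tightness argument, in which entropy plays no role.

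### What is new

The contribution is the proof. It uses none of the three imported results, and no Gibbs measures, transfer operators, inducing or pressure at infinity. It rests on two observations.

- Summability makes the free energy upper semicontinuous term by term (Lemma 1). Entropy and energy need no separate tail estimates.
- Summability keeps the normalized partition sums over *all* words bounded, even without finite primitivity (Lemma 3). Two ergodic equilibrium states would make these sums unbounded.

Several ingredients are borrowed, and we prove each in full. Lemma 2 is a standard tightness argument, found also in [FG]. Lemmas 3 and 4 adapt counting estimates of Bowen [B] and of Climenhaga and Thompson [CT]. The final splicing step is Landau's domain wall argument [LL], in the form that Pavlov [P] used for compact expansive systems.

### Standard facts used

We use Prokhorov's theorem, the ergodic theorem, and the following properties of entropy [D, W].

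- Put $H_n(\mu)=-\sum_{w\in L_n}\mu[w]\log\mu[w]$. If $H_1(\mu)<\infty$, then $h(\mu)=\lim_n H_n(\mu)/n=\inf_n H_n(\mu)/n$.
- Entropy does not increase under factor maps, and $h(\mu,\sigma^m)=m\,h(\mu,\sigma)$.
- Entropy is affine, and the entropy of a measure is the average of the entropies of its ergodic components.

Subtracting a constant, we assume from now on that $f\le0$.

## 2. The free energy

Let $\varphi=tf+\text{const}$ with $t\ge1$. Then $\varphi$ also satisfies (H). Define

$$D=\sup_nV_n(S_n\varphi),\qquad W(w)=\exp\big(\sup_{[w]}S_{|w|}\varphi\big),\qquad W(A)=\sum_{w\in A}W(w),\qquad Z_n=W(L_n).$$

We call $W$ the *weight*. Clearly $W(vw)\le W(v)W(w)$, so $Z_n\le Z_1^n<\infty$. Also

$$\log W(w)-D\le S_{|w|}\varphi\le\log W(w)\quad\text{on }[w]. \tag{1}$$

Since $\log z\le z$, we have

$$s\log(y/s)\le y\qquad(s\ge0,\ y>0), \tag{2}$$

where the left side is $0$ for $s=0$.

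**Lemma 1.** *Every $\mu\in\mathcal M$ has finite entropy, and*

$$F_\varphi(\mu)=\inf_{n\ge1}\frac{\Phi_n(\mu)}n,\qquad\text{where}\quad \Phi_n(\mu)=\sum_{w\in L_n}\mu[w]\log\frac{W(w)}{\mu[w]}.$$

*The function $F_\varphi$ is upper semicontinuous on $\mathcal M$ and is at most $Z_1$.*

*Proof.* By (1), the series $\sum_{w\in L_n}\mu[w]\log W(w)$ converges absolutely, and its sum lies between $n\mu(\varphi)$ and $n\mu(\varphi)+D$. So (2) gives $H_1(\mu)\le Z_1-\mu(\varphi)<\infty$, and

$$H_n(\mu)+n\mu(\varphi)\le\Phi_n(\mu)\le H_n(\mu)+n\mu(\varphi)+D.$$

This proves the formula. Next,

$$Z_n-\Phi_n(\mu)=\sum_{w\in L_n}\Big(W(w)-\mu[w]\log\frac{W(w)}{\mu[w]}\Big).$$

Each term is nonnegative by (2). Each is continuous in $\mu$, because cylinders are open and closed. The sum is therefore nonnegative and lower semicontinuous. Thus $\Phi_n\le Z_n$ and $\Phi_n$ is upper semicontinuous. An infimum of upper semicontinuous functions is upper semicontinuous. ∎

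**Lemma 2.** *The map $\mu\mapsto\mu(f)$ is upper semicontinuous, and $K_c=\{\mu\in\mathcal M:\mu(f)\ge-c\}$ is compact for every $c>0$.*

*Proof.* On the space of all probability measures, $\mu(f)=\inf_N\mu(\max(f,-N))$ is an infimum of continuous functions. Invariance is a closed condition, so $K_c$ is closed in that space.

Let $\varepsilon>0$. By summability there are finite sets $I_j\subset\mathcal A$, $j\ge0$, such that $f(x)\le-2^{j+1}c/\varepsilon$ whenever $x_0\notin I_j$. For $\mu\in K_c$, invariance and Markov's inequality give $\mu\{x_j\notin I_j\}\le2^{-j-1}\varepsilon$. So the compact set $\Sigma\cap\prod_jI_j$ has measure at least $1-\varepsilon$, and Prokhorov's theorem applies. ∎

## 3. Existence and the zero temperature limit

Write $F=F_f$, so that $F_{tf}(\mu)=F(\mu)+(t-1)\mu(f)$. By Lemma 1, $P(f)=\sup F$ is finite. By Lemma 2, maximizing measures exist. Let $\nu$ be any one of them, and let $t>1$. Every $\mu\in\mathcal M$ with $F_{tf}(\mu)\ge F_{tf}(\nu)$ satisfies

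$$0\le(t-1)\big(\beta-\mu(f)\big)\le F(\mu)-F(\nu)\le P(f)-F(\nu). \tag{3}$$

**Existence.** By (3), all such $\mu$, including $\nu$, lie in one compact set $K_c$. The upper semicontinuous function $F_{tf}$ attains its maximum on $K_c$, and this is its maximum on $\mathcal M$. So $tf$ has an equilibrium state. Let $\mu_t$ be one. It satisfies (3) for every maximizing $\nu$.

**Part 2.** By (3), the measures $\mu_t$ with $t\ge2$ all lie in one compact set $K_c$.

**Part 3.** By (3), $\mu_t(f)\to\beta$ as $t\to\infty$, and $F(\mu_t)\ge F(\nu)$. Suppose $t_k\to\infty$ and $\mu_{t_k}\to\mu_\infty$. Lemma 2 gives $\mu_\infty(f)\ge\beta$, so $\mu_\infty$ is maximizing. Lemma 1 gives

$$F(\nu)\le\liminf_kF(\mu_{t_k})\le\limsup_kF(\mu_{t_k})\le F(\mu_\infty).$$

Subtracting $\beta$, we get

$$h(\nu)\le\liminf_kh(\mu_{t_k})\le\limsup_kh(\mu_{t_k})\le h(\mu_\infty).$$

This holds for every maximizing $\nu$, including $\nu=\mu_\infty$. Hence $h(\mu_\infty)$ is the largest entropy of a maximizing measure, and $h(\mu_{t_k})$ converges to this value. By part 2, every sequence tending to infinity has a subsequence of this kind. So $h(\mu_t)$ converges to the same value. ∎

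## 4. Uniqueness

Fix $t>1$ and take $\varphi=tf-P(tf)$ in Section 2. Then $F_\varphi\le0$ on $\mathcal M$, with equality exactly at the equilibrium states of $tf$. Let $L_n(a,b)$ be the set of words in $L_n$ that begin with $a$ and end with $b$.

**Lemma 3.** $C:=\sup_nZ_n<\infty$.

*Proof.* Fix symbols $a,b$ and a nonempty word $u$ such that $bua$ is admissible. Let $E\subset L_n(a,b)$ be finite and nonempty, and put $m=n+|u|$. Choose words $w_1,w_2,\dots\in E$ independently, with probabilities $q(w)=W(w)/W(E)$. Let $\rho$ be the law of the point $w_1uw_2u\cdots\in\Sigma$. Under $\sigma^m$ it is a Bernoulli measure, with entropy $H(q)=-\sum_w q(w)\log q(w)$.

The measure $\eta=\frac1m\sum_{j<m}\sigma^j_*\rho$ is invariant and uses finitely many symbols, so $\eta\in\mathcal M$. Under $\sigma^m$, the measures $\rho$ and $\sigma^j_*\rho$ are factors of each other. Hence $m\,h(\eta)=H(q)$. By (1),

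$$
\begin{aligned}
0\ge mF_\varphi(\eta)&=H(q)+\rho(S_m\varphi)\\
&\ge H(q)+\sum_{w\in E}q(w)\log W(w)+\log W(u)-2D\\
&=\log W(E)+\log W(u)-2D.
\end{aligned}
$$

Taking the supremum over $E$, we get $W(L_n(a,b))\le C_{ab}:=e^{2D}/W(u)$ for all $n$.

Now choose a finite set $I\subset\mathcal A$ with $\sum_{a\notin I}W(a)\le\frac12$. The words of length $j$ that avoid $I$ have total weight at most $2^{-j}$. Cut each word that meets $I$ just before its first symbol in $I$ and just after its last symbol in $I$. Submultiplicativity of $W$ gives

$$Z_n\le2^{-n}+\sum_{\substack{i,j\ge0\\ i+j<n}}2^{-i-j}\sum_{a,b\in I}W\big(L_{n-i-j}(a,b)\big)\le1+4\sum_{a,b\in I}C_{ab}.\qquad∎$$

**Lemma 4.** *If $\mu$ is an equilibrium state, $A\subset L_n$ and $\mu[A]\ge\theta>0$, then $W(A)\ge e^{-(C+1)/\theta}$.*

*Proof.* Lemma 1 gives $\Phi_n(\mu)\ge0$. Apply (2) with $s=\mu[w]$, taking $y=W(w)/W(A)$ for $w\in A$ and $y=W(w)$ for $w\notin A$. Summing over $w\in L_n$ gives

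$$0\le\Phi_n(\mu)\le\mu[A]\log W(A)+1+C.\qquad∎$$

**Proof of uniqueness.** The value $F_\varphi(\mu)$ is the average of $F_\varphi$ over the ergodic components of $\mu$, almost all of which lie in $\mathcal M$. Since $F_\varphi\le0$, almost every component of an equilibrium state is an equilibrium state. It therefore suffices to rule out two distinct *ergodic* equilibrium states $\mu$ and $\mu'$.

Suppose they exist. We join a $\mu$-typical word to a $\mu'$-typical word and vary the position of the joint. Choose

- a word $r$ such that $\alpha=\mu[r]$ and $\alpha'=\mu'[r]$ differ;
- symbols $b,a$ with $\mu[b]>0$ and $\mu'[a]>0$;
- a nonempty word $u$ such that $bua$ is admissible.

Put $\theta=\frac12\min(\mu[b],\mu'[a])$ and $\delta=e^{-(C+1)/\theta}$. Let $N(w)$ be the number of occurrences of $r$ in $w$.

Fix an integer $k\ge2$, put $\varepsilon=|\alpha-\alpha'|/(3k)$, and define

$$
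\begin{aligned}
A_n&=\{v\in L_n: v\text{ ends with }b,\ |N(v)-\alpha n|\le\varepsilon n\},\\
B_n&=\{w\in L_n: w\text{ begins with }a,\ |N(w)-\alpha' n|\le\varepsilon n\}.
\end{aligned}
$$

By the ergodic theorem and invariance, $\mu[A_n]\to\mu[b]$ and $\mu'[B_n]\to\mu'[a]$. So Lemma 4 gives $W(A_n)\ge\delta$ and $W(B_n)\ge\delta$ for all large $n$.

For $1\le j\le k-1$, let

$$G_j=\{vuw:v\in A_{jn},\ w\in B_{(k-j)n}\}\subset L_{kn+|u|}.$$

By (1), $W(vuw)\ge e^{-3D}W(v)W(u)W(w)$. Hence $W(G_j)\ge e^{-3D}W(u)\delta^2$ for large $n$.

At most $|u|+|r|$ occurrences of $r$ in $vuw$ lie neither inside $v$ nor inside $w$. So every $z\in G_j$ satisfies

$$\big|N(z)-n\big(j\alpha+(k-j)\alpha'\big)\big|\le\tfrac13n|\alpha-\alpha'|+|u|+|r|.$$

As $j$ varies, the numbers $n(j\alpha+(k-j)\alpha')$ are spaced $n|\alpha-\alpha'|$ apart. The sets $G_1,\dots,G_{k-1}$ are therefore disjoint for large $n$, and

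$$(k-1)\,e^{-3D}W(u)\delta^2\le Z_{kn+|u|}\le C.$$

None of $C$, $D$, $u$, $\delta$ depends on $k$, so this fails for large $k$. The Theorem is proved. ∎

## 5. Agreement with the Gurevich pressure

Freire and Vargas phrase their results using the Gurevich pressure, which for a fixed symbol $a$ is

$$P_G(\varphi)=\limsup_{n\to\infty}\frac1n\log\sum_{\sigma^nx=x,\ x_0=a}e^{S_n\varphi(x)}.$$

The sum is at most $Z_n\le Z_1^n$, so their hypothesis $P_G(f)<\infty$ is automatic. The equality $P_G(tf)=P(tf)$ is the variational principle [S1], which they quote. For completeness we derive it for $t>1$.

Take $\varphi=tf-P(tf)$. Lemma 3 gives $P_G(\varphi)\le0$.

For the reverse inequality, choose a finite set $J\subset\mathcal A$ with $\mu_t[J]\ge\frac34$. Then $\mu_t\{x_0\in J,\ x_{n-1}\in J\}\ge\frac12$ for all $n$. So some pair $b,c\in J$ has $\mu_t[L_n(b,c)]\ge1/(2|J|^2)$ for infinitely many $n$. By Lemma 4 there is $\delta'>0$ with $W(L_n(b,c))\ge\delta'$ for these $n$.

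Fix nonempty words $u,u'$ such that $u$ begins with $a$ and both $ub$ and $cu'a$ are admissible. The points $(uwu')^\infty$, $w\in L_n(b,c)$, are distinct, lie in $[a]$, and are fixed by $\sigma^{n+|u|+|u'|}$. By (1) they contribute at least $e^{-3D}W(u)W(u')\delta'$ to the corresponding sum. Hence $P_G(\varphi)\ge0$, and so $P_G(tf)=P(tf)$. ∎
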